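\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}

\title{Averaging over fast variables, uniformly in time:\\
Optimal error bounds for the supermarket model with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give moment estimates for averaging over a fast variable in a Markov chain, with constants that do not depend on the time horizon or on the number of fluid coordinates. We apply them to the supermarket model with memory, whose fluid limit $z(t)$ was established by Luczak and Norris on bounded time intervals, from a nearly empty state. We show that the number of queues of length at least $k$ satisfies a Bernstein inequality of the same form as a binomial variable with parameters $N$ and $z_k(t)$. This holds uniformly in the number of queues $N$, the level $k$, the time $t$ and the initial state, given only a bound on the initial mean queue length. That bound cannot be dispensed with. The inequality also holds in equilibrium, where its order is attained. Finally, we find the asymptotic law of the maximum queue length. In equilibrium it is concentrated on two consecutive values.
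\end{abstract}

\section{General estimates for long-time averaging}

This section contains three estimates which make no reference to queues. They are combined in Section~\ref{SM} to prove our main result, Theorem~\ref{MAIN}. The use of correctors to remove a fast variable follows Luczak and Norris~\cite{LN}, who built on~\cite{DN}. The results for the queueing model are stated in Section~\ref{SR}, which can be read first.

\subsection{Outline of the method}

Let $X=(X(t))_{t\ge0}$ be a Markov chain on a countable set $S$, with generator $Q$ and bounded jump rates. For a bounded function $\chi$ on $S$, set
\[
\Gamma\chi(\xi)=\sum_{\xi'\ne\xi}Q(\xi,\xi')(\chi(\xi')-\chi(\xi))^2=Q(\chi^2)(\xi)-2\chi(\xi)Q\chi(\xi).
\]
Write $\|\cdot\|_p$ for the norm in $L^p(\PP)$. For a process $G$ on a compact time interval, write $G^*$ for the supremum of $|G|$. Set $P_u(j)=e^{-u}u^j/j!$ for integers $j\ge0$, and $P_u(j)=0$ for $j<0$.

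In the application, mass crosses from level $l$ to level $l+1$ at a rate $F_l$ which depends on a fast variable, and moves down at unit rate. The downward motion is linear, and we solve it exactly using the kernel $P_u$. This leaves weighted sums of time integrals of the $F_l$.

Proposition~\ref{AV} replaces each $F_l$ in such a sum by its local average $f_l$. It treats all levels with one martingale, whose quadratic variation is bounded in terms of the very sum being estimated. Proposition~\ref{ST} takes the place of Gronwall's lemma and gives an error of order $N^{-1/2}$ at all times. We then show that $\sqrt{f_l}$ is Lipschitz, with a constant summable in $l$. This converts the absolute error bound into one of the correct order at each level.

\subsection{Martingale moments}

All martingales below start from $0$ and are compensated sums over the jumps of $X$. We write $\langle M\rangle$ for the predictable quadratic variation at the end of the time interval. The following inequality is of a standard type; compare~\cite{Pi}.

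\begin{proposition}\label{MI}
If the jumps of $M$ are bounded by $J$, then for all $p\ge1$
\[
\|M^*\|_p\le3\sqrt{p\|\langle M\rangle\|_p}+2pJ .
\]
\end{proposition}

\begin{proof}
Let $0<\theta\le1/J$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the processes $\exp(\pm\theta M(s)-\theta^2\langle M\rangle(s))$ are supermartingales. Hence $\PP(M^*>\theta\langle M\rangle+x)\le2e^{-\theta x}$ for $x\ge0$. On integrating, $\|M^*\|_p\le\theta\|\langle M\rangle\|_p+2p/\theta$. Take $\theta=\min\{1/J,\sqrt{p/\|\langle M\rangle\|_p}\}$.
\end{proof}

We shall often use the fact that, for finite $x,A,B\ge0$, the inequality $x\le A+\sqrt{Bx}$ implies $x\le2A+B$. We call this step \emph{absorbing}.

\subsection{Correctors}

A \emph{weight} on $[t_0,t_1]$ is a family $w=(w_l:l\ge0)$ of nonnegative $C^1$ functions such that $\omega_l=w_l+|\dot w_l|$ satisfies
\begin{equation}\label{WT}
\sum_l\omega_l(s)\le3\quad\text{for all }s,\qquad\int_{t_0}^{t_1}\omega_l(s)\,ds\le3\quad\text{for all }l.
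\end{equation}
Fix $N\ge1$. Let $F_l,f_l,\chi_l$ be nonnegative functions on $S$, bounded uniformly in $l$, and define $\Delta_l$ by
\begin{equation}\label{COR}
Q\chi_l=N(f_l-F_l)+\Delta_l .
\end{equation}
Evaluating all functions along $X$, set
\[
U(s)=\sum_l\int_{t_0}^sw_lF_l\,du,\qquad\Phi(s)=\sum_l\int_{t_0}^sw_lf_l\,du,\qquad
H=\sum_l\int_{t_0}^{t_1}\omega_l(\chi_l+|\Delta_l|)\,du .
\]
When no argument is shown, $U$ and $\Phi$ are evaluated at $t_1$, except under the supremum $(\cdot)^*$.

\begin{proposition}\label{AV}
Suppose that $\chi_l\le\delta$ for every $l$ with $w_l\not\equiv0$. Let $p\ge1$ and set $\ve=p/N$. Then, for an absolute constant $C$,
\[
\|(U-\Phi)^*\|_p\le C\Bigl(\sqrt{\delta\ve\|\Phi\|_p}+\delta\ve+\|H\|_p/N\Bigr).
\]
\end{proposition}

\begin{proof}
Let $M$ and $\tilde M$ be the martingale parts of $\sum_lw_l(s)\chi_l(X(s))$ and $\sum_lw_l(s)\chi_l(X(s))^2$. Their jumps are bounded by $3\delta$ and $3\delta^2$. Set $V=\sum_l\int w_l\,\Gamma\chi_l\,du$. By the Cauchy--Schwarz inequality, $\langle M\rangle\le3V$ and $\langle\tilde M\rangle\le12\delta^2V$. Dynkin's formula and (\ref{COR}) give
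\begin{equation}\label{DY}
N(U-\Phi)^*\le3\delta+H+M^*.
\end{equation}
Since $\chi_l$ and $f_l$ are nonnegative,
\[
\Gamma\chi_l=Q(\chi_l^2)-2\chi_lQ\chi_l\le Q(\chi_l^2)+2\delta NF_l+2\delta|\Delta_l| .
\]
Multiply by $w_l$, integrate, sum over $l$ and apply Dynkin's formula to the first term. This gives
\[
V\le3\delta^2+2\delta H+2\delta NU+\tilde M^* .
\]
By Proposition~\ref{MI}, $\|\tilde M^*\|_p\le C\delta\sqrt{p\|V\|_p}+Cp\delta^2$. After absorbing,
\[
\|V\|_p\le C(\delta N\|U\|_p+\delta\|H\|_p+p\delta^2).
\]
A second use of Proposition~\ref{MI} gives $\|M^*\|_p\le C(\sqrt{p\delta N\|U\|_p}+\|H\|_p+p\delta)$. Substitute this in (\ref{DY}), use $U\le\Phi+(U-\Phi)^*$ and absorb once more.
\end{proof}

\subsection{A stability estimate}

Fix $\beta\ge1$. Call an array $B=(B_{lj}:1\le j\le l)$ \emph{admissible} if
\[
0\le B_{l+1,j}\le B_{lj}\le\beta4^{-l}\qquad\text{for all }1\le j\le l,
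\]
and write $(Bx)_l=\sum_{j\le l}B_{lj}x_j$. The next proof uses a weighted $\ell^1$ norm. This device was used by Mitzenmacher~\cite{Mi} for the supermarket model without memory.

\begin{proposition}\label{ST}
There are constants $\gamma>0$ and $C<\infty$, depending only on $\beta$, with the following property. Let $(u_l:l\ge0)$ be measurable functions on $[0,t]$, with $u_0=0$ and $\sup_{s,l}4^l|u_l(s)|<\infty$. Define
\begin{equation}\label{RHO}
\rho_k(s)=\sum_{l\ge k}\int_0^sP_{s-s'}(l-k)(u_{l-1}(s')-u_l(s'))\,ds',\qquad k\ge1 .
\end{equation}
Let $h$ be a measurable function, and suppose that for each $s$ there is an admissible array $B$ with $\sum_{l\ge1}2^l|u_l(s)-(B\rho(s))_l|\le h(s)$. Then
\[
\sum_k2^k|\rho_k(t)|\le C\int_0^te^{-\gamma(t-s)}h(s)\,ds .
\]
\end{proposition}

\begin{proof}
Choose $j_*$ with $4^{j_*}\ge8\beta$. Set $\tau_1=1$, and set $\tau_{j+1}=\tau_j/\beta$ for $j<j_*$ and $\tau_{j+1}=2\tau_j$ for $j\ge j_*$. For $l\ge j$, the ratio $\tau_{l+1}/\tau_j$ is at most $2^{l-j}/\beta$ if $j<j_*$, and equals $2^{l+1-j}$ otherwise. In both cases,
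\[
\sum_{l\ge j}\beta4^{-l}\tau_{l+1}\le\tau_j/2 .
\]
Set $\sigma_k=\tau_1+\dots+\tau_k$ and $\sigma_0=0$. Both $\sigma_k$ and $\tau_k$ are comparable to $2^k$, so $\tau_k/2\ge\gamma\sigma_k$ for some $\gamma>0$.

Almost everywhere, $\dot\rho_k=\rho_{k+1}-\rho_k+u_{k-1}-u_k$. Set $h_l=|u_l-(B\rho)_l|$ and $h_0=0$. Since $B$ is admissible,
\[
\frac d{ds}|\rho_k|\le|\rho_{k+1}|-(1+B_{kk})|\rho_k|+\sum_{j<k}(B_{k-1,j}-B_{kj})|\rho_j|+h_{k-1}+h_k .
\]
Multiply by $\sigma_k$ and sum over $k$, which is justified because $\rho_k$ and $\dot\rho_k$ are $O(4^{-k})$ on $[0,t]$. The coefficient of $|\rho_j|$ on the right is
\[
-\tau_j+\sum_{l\ge j}B_{lj}\tau_{l+1}\le-\tau_j/2\le-\gamma\sigma_j .
\]
Thus $y=\sum_k\sigma_k|\rho_k|$ satisfies $\dot y\le-\gamma y+Ch$, with $y(0)=0$.
\end{proof}

\section{The supermarket model with memory}\label{SM}

This model is due to Mitzenmacher, Prabhakar and Shah~\cite{MPS}, and its fluid limit was proved by Luczak and Norris~\cite{LN}. Their theorem, recalled below, is the strongest estimate for the model that we know of.

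More is known without memory. Beyond the fluid limit~\cite{VDK,Mi}, there are strong approximations~\cite{LN05}, central limit theorems~\cite{Gr} and convergence rates in equilibrium~\cite{Y,Ga}. Luczak and McDiarmid~\cite{LM} proved that the equilibrium maximum queue length is concentrated on two values. For allocation with memory but without departures, see~\cite{MPS,LSS}. Allmeier and Gast~\cite{AG} obtain a bias of order $1/N$ for general two-timescale models. They assume finitely many slow coordinates, a finite fast space, smooth rates and, in equilibrium, exponential stability, so their results do not apply here.

Fix $\lambda\in(0,1)$ and an integer $n\ge1$. There are $N$ queues, each with its own server working at unit exponential rate, and one of them is designated the \emph{memory queue}. Customers arrive at the times of a Poisson process of rate $N\lambda$. Each customer samples $n$ queues uniformly, with replacement, and joins a shortest queue in the set formed by these and the memory queue. A queue of this set which is shortest after the customer has joined becomes the new memory queue.

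Let $Z_k(t)$ be the fraction of queues of length at least $k$, let $Y(t)$ be the length of the memory queue, and let $L(t)$ be the maximum queue length. Then $X=(Z,Y)$ is a Markov chain with total jump rate at most $2N$.

\subsection{Statement of results}\label{SR}

Let $D$ be the set of nonincreasing sequences $x=(x_k:k\ge1)$ in $[0,1]$ with $m(x)=\sum_kx_k<\infty$. Thus $m(Z)$ is the mean queue length. Put $x_0=1$. When $x_l>0$, define for $1\le j\le l$
\[
q_j=1-n(x_{j-1}-x_j)x_j^{n-1},\qquad r_j=\frac{x_j^n}{q_j},\qquad\mu_l=r_1\cdots r_l,\qquad f_l(x)=\lambda x_l^n\mu_l .
\]
Set $f_l(x)=0$ when $x_l=0$, and set $\mu_0=1$ and $f_0=\lambda$. The limit dynamics are
\begin{equation}\label{ODE}
\dot z_k=v_k(z)=f_{k-1}(z)-f_k(z)-z_k+z_{k+1},\qquad k\ge1 .
\end{equation}

We take two facts from~\cite{LN}. First, (\ref{ODE}) has a unique solution in $D$ from each point of $D$, and solutions preserve the coordinatewise order \cite[Theorem~2.1]{LN}. Second, the fixed point $a\in D$ given by $a_0=1$ and $a_{k+1}=f_k(a)$ satisfies
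\begin{equation}\label{AK}
C^{-1}a_k^\alpha\le a_{k+1}\le Ca_k^\alpha,\qquad\alpha=n+\tfrac12+\sqrt{n^2+\tfrac14},
\end{equation}
for a constant $C=C(\lambda,n)$ \cite[Proposition~2.5]{LN}. Also $a_{k+1}\le\lambda a_k$. Set $\kappa=1/(2\alpha)$ and, for $N\ge2$, set $d=\max\{k\ge0:Na_k>N^\kappa\}$. By (\ref{AK}), $\log(1/a_k)$ is comparable to $\alpha^k$ for $k\ge1$, so\footnote{The constant $\alpha$ in the limits for $a_k$ and $d$ stated in \cite[Theorems~2.2 and~2.3]{LN} should read $\log\alpha$.}
\[
d=\frac{\log\log N}{\log\alpha}+O(1).
\]

The main result of~\cite{LN}, its Theorem~2.3, concerns a system that starts with one customer, placed in the memory queue, and the solution with $z(0)=0$. It asserts that, for fixed $t_0$,
\begin{equation}\label{OLD}
\PP\biggl(\sup_{t\le t_0}\max_{k\le d}\frac{|Z_k(t)-z_k(t)|}{\sqrt{a_k}}\ge\sqrt{\frac{\phi(N)}N}\biggr)\to0,
\end{equation}
provided that $\phi(N)=o(N^\kappa)$ and $\phi(N)$ grows faster than every power of $\log N$. It also shows that, up to time $t_0$ and in probability, $Z_{d+1}$ is at most of a certain order $\tilde a_{d+1}\ge a_{d+1}$ and $Z_{d+2}$ vanishes. The extension to initial conditions not lying below $a$ is raised there as a possibly harder problem.

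We allow any deterministic initial state $X(0)$ and any solution of (\ref{ODE}) in $D$ such that
\begin{equation}\label{INIT}
m(z(0))\le R,\qquad\sum_k|Z_k(0)-z_k(0)|\le R/N .
\end{equation}
For example, one may take any state with mean queue length at most $R$ and set $z(0)=Z(0)$. No condition is placed on the memory queue or on the longest queue. Here is our main result.

\begin{theorem}\label{MAIN}
For each $R<\infty$ there is a constant $C=C(\lambda,n,R)$ such that, under (\ref{INIT}), for all $N\ge1$, $k\ge1$, $t\ge0$ and $p\ge1$,
\begin{equation}\label{MB}
\Bigl\|\sup_{t\le s\le t+1}|Z_k(s)-z_k(s)|\Bigr\|_p\le C\biggl(\sqrt{\frac{p\,z_k(t+1)}N}+\frac pN\biggr).
\end{equation}
Consequently, with a larger $C$, for all $r\ge1$,
\begin{equation}\label{BERN}
\PP\Bigl(\sup_{t\le s\le t+1}N|Z_k(s)-z_k(s)|\ge C\bigl(\sqrt{rNz_k(t+1)}+r\bigr)\Bigr)\le e^{-r}.
\end{equation}
\end{theorem}

Since $C$ does not depend on $t$, we can pass to equilibrium. There the order of the error is attained at every level which holds more than a bounded number of queues.

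\begin{theorem}\label{EQ}
Every solution of (\ref{ODE}) in $D$ converges to $a$. The chain $X$ has a unique stationary distribution, and the stationary process satisfies (\ref{MB}) and (\ref{BERN}) with $z\equiv a$. Moreover, there are positive constants $c,C$, depending only on $\lambda$ and $n$, such that in equilibrium
\[
c\,\frac{a_k}N\le\E(Z_k-a_k)^2\le C\,\frac{a_k}N\qquad\text{whenever }Na_k\ge C .
\]
\end{theorem}

The remaining levels determine the maximum queue length.

\begin{theorem}\label{MAX}
Suppose that $z(0)=0$ and that there are initially at most $R$ customers. Then, as $N\to\infty$,
\[
\sup_{t\ge1}\sup_{k\ge1}\bigl|\PP(L(t)<k)-e^{-Nz_k(t)}\bigr|\to0 .
\]
In equilibrium, $\sup_k|\PP(L<k)-e^{-Na_k}|\to0$. In particular, in equilibrium,
\[
\PP(L\in\{d,d+1\})\to1,\qquad\PP(L=d)-e^{-Na_{d+1}}\to0 .
\]
\end{theorem}

The next statement gives a direct comparison with \cite[Theorem~2.3]{LN}.

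\begin{corollary}\label{CMP}
Suppose that $z(0)=0$ and that there are initially at most $R$ customers.
\begin{itemize}
\item[(a)] For all $T\ge0$ and $1\le r\le N^\kappa$,
\[
\PP\biggl(\sup_{t\le T}\max_{k\le d}\frac{|Z_k(t)-z_k(t)|}{\sqrt{a_k}}\ge C\sqrt{\frac rN}\biggr)\le(T+1)\,d\,e^{-r}.
\]
\item[(b)] For fixed $t_0$, we have $\E\sup_{t\le t_0}\max_{k\le d}|Z_k(t)-z_k(t)|^2/a_k=O(1/N)$.
\item[(c)] For fixed $t_0$ and $x>0$, as $N\to\infty$,
\[
\PP\Bigl(\sup_{t\le t_0}Z_{d+1}(t)\ge xa_{d+1}\Bigr)\le\frac{2(t_0+1)}x+o(1),\qquad\PP\Bigl(\sup_{t\le t_0}Z_{d+2}(t)>0\Bigr)\to0 .
\]
\end{itemize}
\end{corollary}

By (b), the limit (\ref{OLD}) holds for every $\phi(N)\to\infty$. By (a), for the functions $\phi$ allowed in~\cite{LN}, the fixed horizon $t_0$ may be replaced by $e^{c\phi(N)}$, which exceeds every power of $N$. Part (c) replaces $\tilde a_{d+1}$ by $a_{d+1}$.

Finally, the constant in Theorem~\ref{MAIN} must depend on $R$.

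\begin{proposition}\label{NEC}
For every $N$, the supremum of $\E|Z_k(t)-z_k(t)|$ over $k$, $t$ and all initial states, with $z(0)=Z(0)$, is at least $1/2$.
\end{proposition}

We do not determine the growth of $C$ with $R$. From now on, (\ref{INIT}) is in force, and $c,C$ denote positive constants depending only on $\lambda,n,R$. We write $\zeta=Z-z$ and $\ve=p/N$.

\subsection{Bounds on the total load}

Let $z^0$ be the solution of (\ref{ODE}) starting from $0$. By the comparison property, $z^0(t)\le a$, $z^0(t)\le z(t)$ and $z^0(t)$ is nondecreasing in $t$. Summing (\ref{ODE}) over $k$ gives $\frac d{dt}m(z)=\lambda-z_1$. So $m(z)-m(z^0)$ is nonincreasing, and $m(z(t))\le R+m(a)$.

We shall see below that $0\le f_k\le f_{k-1}$ and $f_k(x)\le x_k$. Hence $\dot z_k\ge f_{k-1}(z)-2z_k$. By induction on $k$, we get $z^0_k(t)>0$ for all $t>0$, so
\begin{equation}\label{POS}
z_k(t)\ge z_k^0(1)>0,\qquad t\ge1 .
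\end{equation}

\begin{lemma}\label{MASS}
Set $\theta=\frac12\log(1/\lambda)$. There is a constant $R_1\ge R+m(a)$ such that $\E e^{\theta Nm(Z(t))}\le e^{\theta NR_1}$ for all $t$ and $N$.
\end{lemma}

\begin{proof}
We use a standard majorization coupling; compare~\cite{T}. Let $Z'$ describe $N$ independent $M/M/1$ queues with arrival rate $\lambda$, with $Z'(0)=Z(0)$. Rank the queues of each system by decreasing length. Let potential departures occur at the same rank in both systems. When the first queue sampled by a customer has rank $J$, send the corresponding customer of the second system to rank $J$.

Set $S_k=\sum_{j\ge k}Z_j$, and define $S_k'$ likewise. We claim that the inequalities $S_k\le S'_k$, $k\ge1$, are preserved. If they hold, with equality at $k$, then $Z_{k-1}\le Z'_{k-1}$ and $Z_k\ge Z'_k$. An arrival which increases $S_k$ has $J\le NZ_{k-1}\le NZ'_{k-1}$, so it also increases $S'_k$. A departure at rank $J$ which decreases $S'_k$ has $J\le NZ'_k\le NZ_k$, so it also decreases $S_k$. This proves the claim.

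An $M/M/1$ queue is stochastically at most its initial length plus a variable $G$ with $\PP(G\ge j)=\lambda^j$. Since $\E e^{\theta G}=1+\sqrt\lambda$ and $m(Z(0))\le2R$, the lemma follows.
\end{proof}

The empty state can be reached from every state, and the lemma shows that the laws of $X(t)$ are tight. Hence $X(t)$ converges in total variation to a unique stationary distribution.

Since $|\zeta_k|\le1$, the bound (\ref{MB}) is trivial when $\ve$ is bounded below. We therefore assume that
\begin{equation}\label{PN}
1\le p\le c_0N,\qquad c_0=\min\{1/4,\theta/200\}.
\end{equation}
For $l\ge1$, define a convex set and an indicator function on the state space by
\[
D_l=\{x\in D:m(x)\le R_1+1+\sqrt l\},\qquad b_l=1_{\{m(Z)>R_1+\sqrt l\}} .
\]
Note that $z(t)\in D_l$ for all $t$ and $l$. By Lemma~\ref{MASS} and the inequalities of Jensen and Markov, at all times,
\begin{equation}\label{BAD}
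\|e^{90m(Z)}\|_{2p}\le C,\qquad\|b_l\|_{2p}\le e^{-\theta\sqrt l/(2\ve)}\le C\ve^4l^{-2}.
\end{equation}

\subsection{Properties of the averaged rates}

Let $x\in D$ with $x_l>0$, and let $j\le l$. By convexity, $q_j-x_j^n\ge1-x_{j-1}^n\ge0$, so $r_j\le1$. Thus $f_l\le x_l$ and $f_l\le r_lf_{l-1}\le f_{l-1}$. If $n\ge2$, then $1-q_j\le(1-1/n)^{n-1}\le1/2$. If $n=1$, then $q_j\ge1/2$ whenever $x_{j-1}\le1/2$.

Set $J=32m(x)+2$. Since $x_j\le m(x)/j$, we have $q_j\ge1/2$ and $r_j\le2x_j\le1/16$ for $j\ge J$. Therefore
\begin{equation}\label{PROD}
r_{i+1}\cdots r_l\le16^{(i\vee J)-l},\qquad f_l(x)\le\mu_l\le Ce^{90m(x)}16^{-l}.
\end{equation}
On $D_l$ we have $J\le l/2+C$, so
\begin{equation}\label{PRODL}
r_{i+1}\cdots r_l\le C4^{i-l},\qquad\mu_{l-1}\le C4^{-l},\qquad x_l\le Cl^{-1/2}.
\end{equation}
Fix an integer $K=K(R_1)$ such that $J\le l$ on $D_l$ for all $l\ge K$. Then
\begin{equation}\label{HIGH}
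q_l\ge1/2,\qquad f_l\le2x_lf_{l-1}\le f_{l-1}/16\qquad\text{on }D_l,\quad l\ge K .
\end{equation}

We next record bounds on derivatives. We have
\[
-\pd_{j-1}q_j=nx_j^{n-1},\qquad\pd_jq_j=nx_j^{n-1}-n(n-1)(x_{j-1}-x_j)x_j^{n-2}.
\]
Using $q_j\ge x_j^n$, and also $q_j\ge1/2$ when $n\ge2$, we obtain
\begin{equation}\label{LOG}
0\le\pd_i\log r_j\le C/x_j,\qquad|\pd_i\log q_j|\le C/x_j .
\end{equation}
These derivatives vanish unless $i\in\{j-1,j\}$. All the functions that we differentiate are continuous and vanish where $x_l=0$. On a segment in $D$, either $x_l$ vanishes identically or it is positive in the interior. So derivative bounds on $\{x_l>0\}$ yield Lipschitz bounds.

\begin{lemma}\label{RATES}
\begin{itemize}
\item[(a)] For $1\le i\le l$, we have $0\le\pd_if_{l+1}\le\pd_if_l\le C\mu_l$. In particular, $f_l$ is nondecreasing and Lipschitz on $D$.
\item[(b)] There is a constant $\beta$ such that, whenever $m(x),m(x')\le R_1+1$, there is an admissible array $B$ with $f_l(x)-f_l(x')=(B(x-x'))_l$ for all $l\ge1$.
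\item[(c)] For $l\ge K$ and $x,x'\in D_l$,
\[
\bigl|\sqrt{f_l(x)}-\sqrt{f_l(x')}\bigr|\le C2^{-l}\sum_{j\le l}|x_j-x'_j| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{LOG}), $0\le\pd_if_l\le Cf_l/x_l\le C\mu_l$. Next,
\[
f_l-f_{l+1}=\lambda\mu_l\,(x_l^n-x_{l+1}^nr_{l+1}).
\]
Both factors are nonnegative, and $\mu_l$ is nondecreasing by (\ref{LOG}). The bracket depends only on $x_l$ and $x_{l+1}$, and its derivative in $x_l$ is $nx_l^{n-1}-nx_{l+1}^{n-1}r_{l+1}^2\ge0$. This proves (a).

For (b), let $B_{lj}$ be the average of $\pd_jf_l$ over the segment from $x'$ to $x$, or $0$ if $x_l=x'_l=0$. Then use (a) and (\ref{PROD}).

For (c), write $f_l=\lambda x_l^{2n}\mu_{l-1}/q_l$. By (\ref{PRODL}) and (\ref{HIGH}),
\[
\pd_i\sqrt{f_l}\le C\sqrt{f_l}/x_l\le C\sqrt{\mu_{l-1}/q_l}\le C2^{-l}.\qedhere
\]
\end{proof}

\subsection{The fast variable and its correctors}

In this subsection a state is written $\xi=(x,y)$, and $I_j=1_{\{y\ge j\}}$. Let $A_l(t)$ count the customers who have joined a queue of length at least $l$ by time $t$. The rate of $A_l$ is $NF_l$, where
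\[
F_l(\xi)=\lambda x_l^nI_l .
\]
We measure the size of the fast variable relative to level $l$ by $g_l(\xi)=2^{-(l-y)^+}$.

\begin{lemma}\label{MEM}
For all $l\ge1$ and $s\ge0$, we have $\|g_l(X(s))\|_p\le e^{-N\lambda s/(2p)}+C2^{-l/p}$.
\end{lemma}

\begin{proof}
Departures do not increase $y$. After an arrival, the memory length is at most $(y\wedge V)+1$, where $V$ is the length of the first sampled queue. Set $k=\lfloor4m(x)\rfloor+1$, so that $\PP(V\ge k)=x_k\le1/4$. Distinguishing the cases $V<k$ and $V\ge k$, we obtain
\[
Qg_l\le N\lambda(2^{k-l}-g_l/2).
\]
By (\ref{BAD}), $\E16^{m(Z)}\le C$. Hence $\E g_l(X(s))\le e^{-N\lambda s/2}+C2^{-l}$. Finally, $g_l^p\le g_l$.
\end{proof}

We now compute $QI_j$ for $j\ge1$. After an arrival, the memory length is at least $j$ exactly when the distinct queues inspected all had length at least $j$, apart from at most one of length $j-1$. The probability of this is $0$ if $y<j-1$, and is $(x_j+1/N)^n$ if $y=j-1$. If $y\ge j$, it is
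\[
x_j^n+N(x_{j-1}-x_j)\bigl((x_j+1/N)^n-x_j^n\bigr)=x_j^n+1-q_j+O(1/N).
\]
Departures contribute $-1_{\{y=j\}}$ to $QI_j$. Hence
\begin{equation}\label{QI}
QI_j=N\lambda(x_j^nI_{j-1}-q_jI_j)+O(I_{j-1}).
\end{equation}

This system is triangular, so we can write down correctors explicitly. When $x_l>0$, define
\[
c_{jl}(x)=\frac{x_l^n}{q_j}\,r_{j+1}\cdots r_l\quad(1\le j<l),\qquad c_{ll}(x)=\frac{x_l^n}{q_l\vee N^{-1/2}} .
\]
Set $c_{jl}(x)=0$ when $x_l=0$. The truncation of $q_l$ matters only when $n=1$ and nearly all queues have length $l-1$, in which case the fast variable mixes slowly. Set $\chi_0=0$ and, for $l\ge1$,
\[
\chi_l(\xi)=1_{D_l}(x)\sum_{j=1}^lc_{jl}(x)I_j .
\]
Define $\Delta_l$ by (\ref{COR}), and note that $\Delta_0=0$.

\begin{lemma}\label{CHI}
For $l\ge1$,
\[
0\le\chi_l\le Cl^{-1/2}g_l,\qquad|\Delta_l|\le C\bigl(g_l+Nb_l+\sqrt N\,1_{\{l<K\}}\bigr).
\]
\end{lemma}

\begin{proof}
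First we check that $r_{j+1}/q_j\le2$. This is clear for $n\ge2$. For $n=1$, the ratio is $x_{j+1}/(q_jq_{j+1})$. Here both $q_j$ and $q_{j+1}$ are at least $x_{j+1}$, and their sum is at least $1$, so the bound holds again.

By (\ref{PRODL}), it follows that $c_{jl}\le Cx_l4^{j-l}$ on $D_l$ for $j<l$. By (\ref{LOG}), $|\pd_ic_{jl}|\le Cc_{jl}/x_l\le C4^{j-l}$. The same two bounds hold for $j=l\ge K$, by (\ref{HIGH}) and because $N\ge4$. For $j=l<K$, we have $c_{ll}\le1$, and $c_{ll}$ has Lipschitz constant at most $C\sqrt N$. The bound on $\chi_l$ follows.

If $b_l=1$, then $|\Delta_l|\le CN$, since $\chi_l$, $F_l$ and $f_l$ are bounded. Suppose that $b_l=0$. Then $x$ and every $x'$ reachable in one jump lie in $D_l$, and
\[
Q\chi_l=\sum_jc_{jl}(x)QI_j+\sum_{\xi'}Q(\xi,\xi')\sum_j(c_{jl}(x')-c_{jl}(x))I_j(\xi').
\]
Each jump changes one coordinate of $x$ by $1/N$ and increases $y$ by at most $1$. So the second term is $O(g_l+\sqrt N\,1_{\{l<K\}})$. The error terms in (\ref{QI}) contribute $O(g_l)$ to the first term.

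It remains to treat the main terms in (\ref{QI}). If $x_l=0$, their contribution is $0$, and $f_l=F_l=0$. Otherwise, replace $c_{ll}$ by $r_l$. Their contribution then telescopes:
\[
N\lambda x_l^n\sum_{j=1}^l\bigl(r_j\cdots r_lI_{j-1}-r_{j+1}\cdots r_lI_j\bigr)=N\lambda x_l^n(\mu_l-I_l)=N(f_l-F_l).
\]
Since $|x_l^nI_{l-1}-q_lI_l|\le q_l$, the replacement costs at most $Nq_l1_{\{q_l<N^{-1/2}\}}\le\sqrt N\,1_{\{l<K\}}$.
\end{proof}

Given a weight $w$ on $[t_0,t_1]$, define $U$ and $\Phi$ as in Proposition~\ref{AV}, and set
\[
A(s)=\frac1N\sum_l\int_{t_0}^sw_l\,dA_l,\qquad\bar\Phi(s)=\sum_l\int_{t_0}^sw_l(u)f_l(z(u))\,du .
\]
Suppose that $w_l\equiv0$ for $l<l_0$, and set
\begin{equation}\label{DEL}
\delta=(1+l_0)^{-1/2}+2^{-l_0/p}+\ve .
\end{equation}
Combine Lemmas~\ref{MEM} and~\ref{CHI} with (\ref{BAD}) and Minkowski's inequality. Use the first bound in (\ref{WT}) for the term $e^{-N\lambda s/(2p)}$, and the second for the other terms. This gives
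\[
\|H\|_p\le C\bigl(\ve+p2^{-l_0/p}+N\ve^4+\sqrt N\,1_{\{l_0<K\}}\bigr).
\]
Also $\chi_l\le C\delta$ for $l\ge l_0$. By Proposition~\ref{AV},
\begin{equation}\label{UPHI}
\|(U-\Phi)^*\|_p\le C\sqrt\delta\Bigl(\sqrt{\ve\|\Phi\|_p}+\ve\Bigr)+CN^{-1/2}1_{\{l_0<K\}} .
\end{equation}
The martingale $A-U$ has jumps at most $3/N$, and $\langle A-U\rangle\le3U/N$. Hence
\begin{equation}\label{AU}
\|(A-U)^*\|_p\le C\Bigl(\sqrt{\ve\|U\|_p}+\ve\Bigr).
\end{equation}
Finally, $\|\Phi\|_p\le C$ by (\ref{WT}), (\ref{BAD}) and (\ref{PROD}). So, for every weight,
\begin{equation}\label{APHI}
\|(A-\Phi)^*\|_p\le C\sqrt\ve .
\end{equation}

\subsection{Departures}

Fix $k\ge1$ and $t\ge0$, and set $\psi_l(s)=P_{t-s}(l-k)$ for $0\le s\le t$. Then $\dot\psi_l=\psi_l-\psi_{l-1}$. It follows that $w^+_l=\psi_{l+1}$ and $w_l^-=\psi_l$ are weights on $[0,t]$, and both vanish for $l<k-1$. We mark the associated quantities with superscripts $\pm$.

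Consider the evolution of $\sum_l\psi_l(s)Z_l(s)$. The time derivative of $\psi$ cancels the drift due to departures. The same cancellation occurs for $z$. Hence
\begin{align}
Z_k(t)&=\sum_l\psi_l(0)Z_l(0)+A^+-A^-+M,\label{DZ}\\
z_k(t)&=\sum_l\psi_l(0)z_l(0)+\bar\Phi^+-\bar\Phi^-.\label{Dz}
\end{align}
Here $M$ is the final value of the martingale which jumps by $-\psi_l(s)/N$ at a departure at time $s$ from a queue of length $l$.

\begin{lemma}\label{DEP}
We have $\|M\|_p\le C(\sqrt{\ve\|Z_k(t)\|_p}+\ve)$.
\end{lemma}

\begin{proof}
We have $\langle M\rangle=V/N$, where $V=\int_0^t\sum_l\psi_l^2(Z_l-Z_{l+1})\,ds$. Set $h_l=\sum_{i\le l}\psi_i\in[0,1]$, so that $\dot h_l=\psi_l$. Consider
\[
G(s)=\sum_lh_l(s)^2(Z_l(s)-Z_{l+1}(s)),
\]
which is the average of $h_l(s)^2$ over the lengths $l$ of the $N$ queues. Then $G(0)\ge0$ and $G(t)=Z_k(t)$, and arrivals can only increase $G$. Through the passage of time and departures, a queue of length $l\ge1$ contributes to $NG$ the drift
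\[
2h_l\psi_l+h_{l-1}^2-h_l^2=\psi_l^2 .
\]
Empty queues contribute nothing. Hence $Z_k(t)\ge V+M'$, where the martingale $M'$ has jumps at most $2/N$ and $\langle M'\rangle\le4V/N$. By Proposition~\ref{MI} and absorbing, $\|V\|_p\le2\|Z_k(t)\|_p+C\ve$. Now apply Proposition~\ref{MI} to $M$.
\end{proof}

\subsection{A first estimate, uniform in time}

\begin{proposition}\label{CRUDE}
For all $k$, $t$, $N$ and $p\ge1$, we have $\|\zeta_k(t)\|_p\le C\sqrt{p/N}$.
\end{proposition}

\begin{proof}
We may assume (\ref{PN}). Define $\rho$ by (\ref{RHO}) with $u_l=f_l(Z)-f_l(z)$. The decay condition on $u$ holds on each path, by (\ref{PROD}). Set $W=\zeta-\rho$. By (\ref{DZ}) and (\ref{Dz}),
\[
W_k(t)=\sum_l\psi_l(0)\zeta_l(0)+(A^+-\Phi^+)-(A^--\Phi^-)+M .
\]
By (\ref{INIT}), (\ref{APHI}) and Lemma~\ref{DEP}, we have $\|W_k(t)\|_p\le C\sqrt\ve$ for all $k$ and $t$.

At times when $b_1=0$, take the array $B$ given by Lemma~\ref{RATES}(b), so that $u-B\rho=BW$. At other times, take $B=0$ and use (\ref{PROD}). Then Proposition~\ref{ST} applies with
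\[
h=C\sum_j2^{-j}|W_j|+Ce^{90m(Z)}b_1 .
\]
By (\ref{BAD}) and H\"older's inequality, $\|h(s)\|_p\le C\sqrt\ve$ for all $s$. So $\|\rho_k(t)\|_p\le C\sqrt\ve$.
\end{proof}

The same argument applies to $z-a$, with $u_l=f_l(z)-f_l(a)$. Here $W_k(t)=\sum_lP_t(l-k)(z_l(0)-a_l)$, so $|W_k(t)|\le C\max_jP_t(j)\le C(1+t)^{-1/2}$. Hence
\begin{equation}\label{CONV}
\sup_k|z_k(t)-a_k|\le C(1+t)^{-1/2}.
\end{equation}

\subsection{Refinement at high levels}

\begin{proposition}\label{FLUX}
Let $w$ be a weight which vanishes for $l<l_0$, where $l_0\ge K$. Then, with $\delta$ as in (\ref{DEL}),
\[
\|(U-\bar\Phi)^*\|_p\le C\sqrt\delta\bigl(\sqrt{\ve\bar\Phi}+\ve\bigr),\qquad\|(A-\bar\Phi)^*\|_p\le C\bigl(\sqrt{\ve\bar\Phi}+\ve\bigr).
\]
\end{proposition}

\begin{proof}
For $l\ge K$, set $G_l=|\sqrt{f_l(Z)}-\sqrt{f_l(z)}|$. By Lemma~\ref{RATES}(c), $G_l\le C2^{-l}\sum_{j\le l}|\zeta_j|+b_l$. So Proposition~\ref{CRUDE} and (\ref{BAD}) give $\|G_l\|_{2p}\le C\sqrt\ve/l$. Since $|f_l(Z)-f_l(z)|\le2\sqrt{f_l(z)}\,G_l+G_l^2$, we have at all times
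\begin{equation}\label{FF}
\|f_l(Z)-f_l(z)\|_p\le C\bigl(\sqrt{\ve f_l(z)}/l+\ve/l^2\bigr),\qquad l\ge K .
\end{equation}
Multiply by $w_l$, integrate and sum over $l\ge l_0$. By the Cauchy--Schwarz inequality and (\ref{WT}),
\[
\|(\Phi-\bar\Phi)^*\|_p\le C\Bigl(\sqrt{\ve\bar\Phi/l_0}+\ve/l_0\Bigr).
\]
In particular, $\|\Phi\|_p\le C(\bar\Phi+\ve)$. The first claim now follows from (\ref{UPHI}). It gives $\|U\|_p\le C(\bar\Phi+\ve)$, so the second follows from (\ref{AU}).
\end{proof}

\subsection{Proof of Theorem~\ref{MAIN}}

Let $k>K$. By (\ref{HIGH}), $\bar\Phi^-\le\bar\Phi^+/2$. So (\ref{Dz}) gives $\bar\Phi^+\le2z_k(t)$. Subtract (\ref{Dz}) from (\ref{DZ}), and apply (\ref{INIT}), Proposition~\ref{FLUX} and Lemma~\ref{DEP}, to obtain
\[
\|\zeta_k(t)\|_p\le C\Bigl(\sqrt{\ve z_k(t)}+\sqrt{\ve\|Z_k(t)\|_p}+\ve\Bigr).
\]
Use $Z_k\le z_k+|\zeta_k|$ and absorb. This gives
\begin{equation}\label{FIX}
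\|\zeta_k(t)\|_p\le C\bigl(\sqrt{\ve z_k(t)}+\ve\bigr),\qquad k>K,\quad t\ge0 .
\end{equation}

We now insert the supremum. For any $k\ge1$ and $t\le s\le t+1$,
\begin{equation}\label{WIN}
\zeta_k(s)=\zeta_k(t)+\int_t^s(\zeta_{k+1}-\zeta_k)\,du+E_{k-1}(s)-E_k(s)+M_k(s).
\end{equation}
Here $E_l$ is the process $A-\bar\Phi$ for the weight on $[t,t+1]$ which equals $1$ at level $l$ and vanishes elsewhere. The departure martingale $M_k$ has jumps of size $1/N$, and $\langle M_k\rangle\le N^{-1}\int_t^{t+1}Z_k\,du$.

Suppose that $k>K$, and write $\bar z=z_k(t+1)$. We have $\dot z_k\ge-z_k+f_{k-1}(z)/2$, by (\ref{HIGH}). Hence, for $u\in[t,t+1]$,
\[
z_{k+1}(u)\le z_k(u)\le e\bar z,\qquad\int_t^{t+1}f_k(z)\,ds\le\int_t^{t+1}f_{k-1}(z)\,ds\le2e\bar z .
\]
By (\ref{FIX}), also $\|Z_k(u)\|_p\le C(\bar z+\ve)$. So (\ref{FIX}) and Propositions~\ref{FLUX} and~\ref{MI} bound the supremum of each term in (\ref{WIN}) by $C(\sqrt{\ve\bar z}+\ve)$ in $L^p$.

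Suppose instead that $k\le K$. The functions $f_0,\dots,f_K$ are Lipschitz in $x_1,\dots,x_K$. So (\ref{APHI}) and Propositions~\ref{CRUDE} and~\ref{MI} bound the supremum of each term in (\ref{WIN}) by $C\sqrt\ve$. This suffices, since $z_k(t+1)\ge z_K^0(1)>0$ by (\ref{POS}).

This proves (\ref{MB}). Markov's inequality with $p=r$ gives (\ref{BERN}). \qed

\subsection{Proof of Theorem~\ref{EQ}}

The convergence of solutions is (\ref{CONV}), and the stationary distribution was obtained after Lemma~\ref{MASS}. Start from the empty state, fix $N$ and let $t\to\infty$. The estimates (\ref{MB}), (\ref{BERN}), (\ref{BAD}) and (\ref{FF}) then pass to the stationary process, with $z\equiv a$. Only the lower bound remains to be proved.

Write $\nu=Na_k$, and suppose that $\nu$, and hence $N$, is large. Consider the bounded function
\[
\Psi=N(Z_k-a_k)+\chi_{k-1}-\chi_k .
\]
By (\ref{COR}), $Q\Psi=Nv_k(Z)+\Delta_{k-1}-\Delta_k$, and we know that $v_k(a)=0$. If $k>K$, then (\ref{MB}), (\ref{BAD}), (\ref{FF}) and Lemma~\ref{CHI} give $\|Q\Psi\|_2\le C\sqrt\nu$. If $k\le K$, then (\ref{MB}), (\ref{BAD}) and Lemmas~\ref{RATES}(a) and~\ref{CHI} give $\|Q\Psi\|_2\le C\sqrt N\le C\sqrt\nu$. By stationarity, $\E Q(\Psi^2)=0$, so
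\[
\E\Gamma\Psi=-2\E(\Psi\,Q\Psi)\le C\sqrt\nu\,\|\Psi\|_2 .
\]

On the other hand, suppose that $b_1=0$, and consider a departure from a queue of length $k$ other than the memory queue. By the Lipschitz bounds on $c_{jl}$ in the proof of Lemma~\ref{CHI}, it changes $\Psi$ by $-1+O(N^{-1/2})$. Using $a_{k+1}\le\lambda a_k$, we get
\[
4\,\E\Gamma\Psi\ge N\E(Z_k-Z_{k+1})-1-N\E b_1\ge(1-\lambda)\nu-C\sqrt\nu .
\]
Hence $\|\Psi\|_2\ge c\sqrt\nu$ for large $\nu$. Since the correctors are bounded by $C$, the same is true of $N\|Z_k-a_k\|_2$, with a smaller $c$. \qed

\subsection{Proof of Theorem~\ref{MAX}}

It suffices to consider sequences with $N\to\infty$ along which $k$ and $t\ge1$ vary so that $Nz_k(t)\to\nu\in[0,\infty]$, and to show that $\PP(L(t)<k)\to e^{-\nu}$. If $\nu=\infty$, this follows from (\ref{MB}) on $[t-1,t]$ and Chebyshev's inequality. Suppose that $\nu<\infty$. Then $k\to\infty$ by (\ref{POS}), so we may assume that $k>K\vee R$.

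Split $w^+=w'+w''$, where $w'$ consists of the single component $w'_{k-1}(s)=e^{-(t-s)}$. Set $\eta=2a_k$, so $\eta\to0$. By (\ref{HIGH}), $f_l(z)\le\eta f_{l-1}(z)$ for $l\ge k$. Hence $\bar\Phi^-\le\eta\bar\Phi^+$.

Define $g(u)=f_{k-1}(z(t-u))$ for $u\le t$, and $g(u)=0$ for $u>t$. This function is nonincreasing, because $z=z^0$ is nondecreasing in time. The gamma density $u\mapsto P_u(j)$ increases stochastically with $j$. So
\[
\bar\Phi''\le\sum_{j\ge1}\eta^j\int_0^\infty P_u(j)g(u)\,du\le\frac\eta{1-\eta}\,\bar\Phi' .
\]
By (\ref{Dz}), it follows that $N\bar\Phi'\to\nu$ and $N\bar\Phi''\to0$. Apply Proposition~\ref{FLUX} with $p=1$ and $l_0=k-1$. Since $\delta\to0$, we obtain
\begin{equation}\label{UU}
\E|NU'-\nu|\to0,\qquad N\E U''\to0 .
\end{equation}

Set $S=N\sum_{j\ge k}Z_j(t)$, so that $L(t)<k$ exactly when $S=0$. Take expectations in (\ref{DZ}) at each level $j\ge k$, and sum over $j$. The initial terms vanish and the kernels telescope, leaving
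\[
\E S=N\E(U'+U'').
\]

Realize the system with preemptive-resume last-come-first-served service, and reveal each service requirement on arrival. This does not change the law of $X$. A customer now keeps the same height in its queue until it leaves, and $S$ counts the customers at height at least $k$ at time $t$. Mark a customer arriving at time $s\le t$ if it joins a queue of length at least $k-1$ and its service requirement exceeds $t-s$. Marked customers are still present at time $t$, so their number $\tilde S$ is at most $S$.

The counting process of marked customers has the continuous compensator $(NU'(s))_{s\le t}$. Hence $\PP(S\ne\tilde S)\le\E(S-\tilde S)=N\E U''\to0$. By the time-change theorem for counting processes, on an enlarged probability space, $\tilde S=\Pi(NU')$ for a unit-rate Poisson process $\Pi$; see~\cite{B} for this approach to Poisson approximation. For every $h>0$,
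\[
\PP(\tilde S\ne\Pi(\nu))\le\PP(|NU'-\nu|>h)+2h .
\]
By (\ref{UU}), $S$ therefore converges in law to the Poisson distribution of mean $\nu$. This proves the first assertion.

That assertion is uniform in $t$, so we may let $t\to\infty$ to obtain the second. Finally, $Na_d>N^\kappa\to\infty$, while (\ref{AK}) gives $Na_{d+2}\le CN^{1-(1-\kappa)\alpha}=CN^{3/2-\alpha}\to0$. The last assertion follows. \qed

\subsection{Proof of Corollary~\ref{CMP}}

For (a), note that $z\le a$, and that $r\le Na_k$ for $k\le d$. Apply (\ref{BERN}) to each level and each unit time interval, and take a union bound.

For (b), set $t_1=t_0+1$. By (\ref{MB}), the expectation is at most
\[
\frac{Ct_1}N\sum_{k\le d}\Bigl(\frac{z_k(t_1)}{a_k}+\frac1{Na_k}\Bigr).
\]
The second terms have a bounded sum, since $a_{k+1}\le\lambda a_k$ and $Na_d\ge1$. For the first terms, Lemma~\ref{RATES}(b) and $z\le a$ give
\[
\frac d{dt}(a_k-z_k)\ge-(1+\beta)(a_k-z_k).
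\]
Hence $z(t)\le\vartheta a$ for $t\le t_1$, where $\vartheta=1-e^{-(1+\beta)t_1}<1$. Now $q_j(\vartheta a)\ge q_j(a)$ for $j\ge2$, and $q_1(\vartheta a)\ge(\vartheta\lambda)^n$. So $f_l(\vartheta a)\le\lambda^{-n}\vartheta^la_{l+1}$. By (\ref{Dz}) and the monotonicity of $f_l$,
\[
z_k(t_1)\le\sum_{l\ge k-1}f_l(\vartheta a)\le C\vartheta^{k-1}a_k .
\]
Thus the first terms also have a bounded sum.

For (c), let $k\in\{d+1,d+2\}$ and let $N$ be large. Then $\sup_{t\le t_0}NZ_k(t)\le A_{k-1}(t_0)$. Apply Proposition~\ref{FLUX} with $p=1$ on unit time intervals. Since $f_{k-1}(z)\le a_k$ and $\delta\to0$, we get
\[
\E A_{k-1}(t_0)\le(t_0+1)(2Na_k+o(1)).
\]
The variable $A_{k-1}(t_0)$ is an integer. So $\PP(A_d(t_0)\ge xNa_{d+1})\le\E A_d(t_0)/(1\vee xNa_{d+1})$, which gives the first claim. The second follows from $Na_{d+2}\to0$. \qed

\subsection{Dependence on the initial load}

We finish by proving Proposition~\ref{NEC}. Fix $N$. Consider the system in which lengths $y_1,\dots,y_N$ take values in $\mathbb Z$, start from $0$ and each decrease at rate $1$ whatever their sign. The rule for arrivals is unchanged. Let $\bar y$ be the mean length, and set $\varrho=\max_iy_i-\min_iy_i$.

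An arriving customer joins a queue of length at most $Y\wedge V$, where $V$ is the length of the first sampled queue. Given the state, $Y\wedge V$ has mean $\bar y-N^{-1}\sum_i(y_i-Y)^+$. Hence the drift of $\sum_i(y_i-\bar y)^2$ is at most $2N-2\lambda(\max_iy_i-Y)$, and
\[
\int_0^T\E\bigl(\max_iy_i(s)-Y(s)\bigr)\,ds\le NT/\lambda .
\]
Given the state at time $s$, there is a probability at least $c_N>0$ that the only event in $(s,s+1]$ is an arrival which samples a shortest queue. In that case, $\max_iy_i-Y\ge\varrho(s)-1$ at time $s+1$. It follows that $\int_0^T\E\varrho(s)\,ds\le C_N(T+1)$. So there are times $t_j\to\infty$ along which $\E\varrho(t_j)$ is bounded.

Now $N\bar y(t)$ is a difference of independent Poisson variables with means $\lambda Nt$ and $Nt$. Set $k_j=-\lfloor(1-\lambda)t_j\rfloor$. By the central limit theorem and the bound on $\varrho$, the probability that all lengths at time $t_j$ are at least $k_j$ tends to $1/2$. So does the probability that they are all less than $k_j$.

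Start the original system with all queues of length $\ell$. Up to time $t_j$, it agrees with a translate of the system above, with probability tending to $1$ as $\ell\to\infty$. Taking $j$ large, and then $\ell$ large, we find that $Z_{\ell+k_j}(t_j)$ takes each of the values $0$ and $1$ with probability arbitrarily close to $1/2$. Its expected distance from any constant is then at least $1/2-o(1)$. \qed

\end{document}
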